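\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Order of the critical masses and global bifurcation of polygonal relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular polygon of $n$ equal masses or vortices, rotating about a central one of strength $\mu$, has at most one critical value $\mu_k$ in each Fourier mode. We prove that these values are distinct, and we find their order, for every $n\geq3$ and every force $r^{-\alpha}$ with $\alpha\geq1$. This removes the non-resonance hypothesis and the numerical assumption from the global bifurcation theorem of Garc\'{\i}a-Azpeitia and Ize. The order also determines the local degrees. As a consequence, the branch from $\mu_k$ is not compact when $n/\gcd(k,n)$ is a power of two or three times a power of two.

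Keywords: relative equilibrium, $(n+1)$-body, $(n+1)$-vortex, global bifurcation, degree theory.

MSC 70F10, 37G40, 47H11, 76B47
\end{abstract}

\section{Introduction}

Place $n$ unit masses, or unit point vortices, at the vertices of a regular polygon, and one more, of strength $\mu$, at its center. This configuration rotates rigidly for every $\mu$. Its linearization splits into Fourier modes $k$, and the mode $k$ degenerates at an explicit value $\mu_k$.

Garc\'{\i}a-Azpeitia and Ize \cite{GaIz11} proved that a global branch of relative equilibria leaves the polygon at $\mu_k$, with dihedral symmetry of order $2h$, where $h=\gcd(k,n)$. They assume that $\mu_k$ is not zero and differs from the other values $\mu_j$ with $j$ a multiple of $h$. For vortices the $\mu_k$ are rational and can be compared directly. For masses they are built from cosecant sums, and the theorem of \cite{GaIz11} is conditional on the numerical observation that they increase with $k$.

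Our first aim is to prove that
\[
\mu_2<\mu_3<\dots<\mu_{[n/2]},
\]
and that $\mu_1$ lies outside $[\mu_2,\mu_{[n/2]}]$, for all $n$ and all forces $r^{-\alpha}$ with $\alpha\geq1$. The bifurcation theorem then holds at every critical value at which the polygon rotates. When $n/h$ is even and larger than two, it gives a second global branch, whose axes of symmetry bisect sides of the polygon.

Our second aim is to narrow the global alternative. For $\mu\geq0$ we exclude collisions and escape to infinity. If $n/h=2^r$ or $3\cdot2^r$ and $\mu_k>0$, we prove that the branch of \cite{GaIz11} continues to $\mu=0$ or to $\mu=\infty$. If moreover $h\geq2$ and $n/h\leq4$, it continues to $\mu=0$. For the remaining values of $n/h$ we do not exclude a compact branch which joins different critical values.

The equations are set up below. Section two recalls the blocks of the linearization. Section three derives the bifurcation results from the order of the $\mu_k$. That order is established in Section four, by arguments independent of Section three, and the main result is Theorem \ref{ThMain}.

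The degeneracy of the polygon was first studied by Palmore \cite{Pa76}. Meyer and Schmidt \cite{MeSc88} found the values $\mu_k$ and obtained local branches with the help of numerical computations. Besides \cite{GaIz11}, the closest work is that of Zhou and Xia \cite{ZhXi26}. For Newton's law they tabulate the number of positive critical masses, using sign estimates of Moeckel \cite{Mo95}. Their argument counts one value for each mode and does not compare different modes. That comparison is what is supplied here. Bifurcation criteria based on equivariant degree or on changes of Morse index are applied to central configurations in \cite{Ko15} and \cite{GaPoWu26}. Our estimates start from an integral representation of the cosecant sums. Other representations of sums over a polygon are given in \cite{BaEl03}, and a related use of completely monotone kernels to order a spectrum occurs for vortex patches, see \cite{Hm26}.

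\subsection{General problem}

We identify the plane with $\mathbb{C}$ and fix $n\geq3$ and $\alpha\geq1$. Let $x=(x_0,\dots,x_n)$ be the positions, with masses $m_0=\mu$ and $m_1=\dots=m_n=1$. Relative equilibria are the zeros of $f=(f_0,\dots,f_n)$, where
\begin{equation}
f_j(x,\mu)=\omega x_j-\sum_{i\neq j}m_i\frac{x_j-x_i}{|x_j-x_i|^{\alpha+1}}. \label{EqF}
\end{equation}
The map $f$ is defined outside the collision set $\Psi$. Vortices correspond to $\alpha=1$ and Newtonian masses to $\alpha=2$. The vector $(m_jf_j)_j$ is the gradient used in \cite{GaIz11}. We have divided the central equation by $\mu$, so that $\mu=0$ is no longer a degenerate value. At $\mu=0$ the body $x_0$ is a test particle.

Let $\theta=\pi/n$, $\zeta=2\theta$ and
\[
s_k=\frac{1}{2^{\alpha}}\sum_{j=1}^{n-1}\frac{\sin^2kj\theta}{\sin^{\alpha+1}j\theta}.
\]
Throughout, $\omega=\mu+s_1$. With this choice the polygon $\bar a=(0,a_1,\dots,a_n)$, $a_j=e^{ij\zeta}$, is a zero of $f$ for all $\mu$. At $\mu=-s_1$ it does not rotate, and all its translates and dilates are solutions. This value is left out.

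The map $f$ is equivariant under $\Gamma=S_n\times O(2)$, where $S_n$ permutes the unit masses. The isotropy group $\tilde D_n$ of $\bar a$ is dihedral of order $2n$. It is generated by the rotation $\rho$ and the reflections $\kappa_l$ given by
\[
(\rho x)_j=e^{-i\zeta}x_{j+1},\qquad(\kappa_lx)_j=e^{il\zeta}\,\overline{x_{l-j}},
\]
with ring indices taken modulo $n$, and by $(\rho x)_0=e^{-i\zeta}x_0$, $(\kappa_lx)_0=e^{il\zeta}\overline{x_0}$.

\section{Irreducible representations}

Set $b=\alpha-1$ and
\[
u_k=\frac{1}{2^{\alpha}}\sum_{j=1}^{n-1}\frac{\sin^2kj\theta}{\sin^{\alpha-1}j\theta},\qquad v_k=s_k-u_k\geq0.
\]
From $\sin^2(k+1)t+\sin^2(k-1)t-2\sin^2kt=2\cos2kt\,\sin^2t$ we get
\begin{equation}
s_{k+1}-2s_k+s_{k-1}=2s_1-4u_k,\qquad4v_k=s_{k+1}+s_{k-1}+2(s_k-s_1). \label{EqRec}
\end{equation}
We also put
\[
\gamma_k=\frac b4(s_{k+1}-s_{k-1}),\qquad Q_k=s_k+bv_k,\qquad c=\frac{s_2}{4s_1},\qquad\Delta=n-2s_1(1+bc).
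\]

Write the displacement of the body $j$ as $a_j(\xi_j+i\tau_j)$. The mode $k$ consists of the displacements with $(\xi_j,\tau_j)$ proportional to $e^{ijk\zeta}$. The modes $1$ and $n-1$ also contain the displacements of the central body. The next result is the computation of \cite[Sections 2 and 4]{GaIz11}, rewritten with (\ref{EqRec}) and with the central row divided by $\mu$.

\begin{proposition}
The matrix $L(\mu)=D_xf(\bar a,\mu)$ preserves each mode. For $2\leq k\leq n/2$ and for $k=n$, its block is
\[
B_k=\begin{pmatrix}(\alpha+1)\omega-s_k-bu_k&i\gamma_k\\-i\gamma_k&Q_k\end{pmatrix}.
\]
The block $B_1$ has order three, and $2\det B_1=\omega\,\ell(\mu)$, where
\[
\ell(\mu)=s_1(1+2bc)(2s_1+nb)-(\alpha+1)\Delta\mu.
\]
\end{proposition}

\begin{definition}
For $1\leq k\leq n/2$ let $F_k=s_k+bu_k+\gamma_k^2/Q_k$. The critical values are
\[
\mu_k=\frac{F_k}{\alpha+1}-s_1\quad(2\leq k\leq n/2),\qquad\mu_1=\frac{s_1(1+2bc)(2s_1+nb)}{(\alpha+1)\Delta}.
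\]
If $\Delta=0$, the mode $1$ has no critical value.
\end{definition}

Thus $\det B_k=(\alpha+1)Q_k(\mu-\mu_k)$ and $\mu_k>-s_1$ for $2\leq k\leq n/2$. In Theorem \ref{ThOrder} we shall prove, for $n\geq4$, that
\begin{equation}
\mu_2<\dots<\mu_{[n/2]},\qquad\mu_1>\mu_{[n/2]}\text{ if }\Delta>0,\qquad\mu_1<\mu_2\text{ if }\Delta<0. \label{EqOrder}
\end{equation}

For $h$ dividing $n$, let $\tilde D_h^l$ be the group generated by $\rho^{n/h}$ and $\kappa_l$, and let $W_h^l$ be its fixed point space. Up to conjugacy in $\tilde D_n$, it is enough to take $l=0$ when $n/h$ is odd, and $l\in\{0,1\}$ when $n/h$ is even. We use only these values of $l$. The groups of \cite{GaIz11} are $\tilde D_h=\tilde D_h^0$. Let $J_h^l$ be the set of multiples of $h$ in $[1,n/2]$, with $n/2$ removed if $l=1$.

\begin{proposition}\label{PrDet}
The determinant of $L(\mu)$ on $W_h^l$ is a positive constant times $\omega\prod_{k\in J_h^l}\ell_k(\mu)$, where $\ell_k=\mu-\mu_k$ for $k\geq2$ and $\ell_1=\omega\,\ell(\mu)$.
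\end{proposition}

\begin{proof}
The rotation $\rho^{n/h}$ fixes exactly the modes which are multiples of $h$. The reflection $\kappa_l$ sends $(\xi_j,\tau_j)$ to $(\xi_{l-j},-\tau_{l-j})$. In the real space associated with the mode $k$, it therefore fixes
\[
\xi_j=\xi\cos k(j-l/2)\zeta,\qquad\tau_j=\tau\sin k(j-l/2)\zeta,
\]
and, if $k=1$, the displacement of $x_0$ along its axis. For $1\leq k<n/2$ these vectors give a real form of $B_k$, with the same determinant. For $k=n$ only $\xi$ remains, with eigenvalue $(\alpha+1)\omega$. For $k=n/2$ we have $\gamma_k=0$. If $l=0$ only $\xi$ remains, with eigenvalue $(\alpha+1)(\mu-\mu_{n/2})$. If $l=1$ only $\tau$ remains, with eigenvalue $Q_{n/2}>0$.
\end{proof}

\section{Bifurcation theorem}

In this section we use (\ref{EqOrder}). We fix $h$, $l$ and a mode $k\in J_h^l$ whose critical value exists and is not $-s_1$. These last two conditions are automatic for $k\geq2$.

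\subsection{Local bifurcation}

\begin{theorem}\label{ThLocal}
Near $(\bar a,\mu_k)$, the zeros of $f$ in $W_h^l\times\mathbb{R}$ form the line $x=\bar a$ and one analytic curve which crosses it. If $h=\gcd(k,n)$, the symmetry of this curve is maximal: no larger subgroup of $\tilde D_n$ fixes one of its points with $x\neq\bar a$.
\end{theorem}

\begin{proof}
By Proposition \ref{PrDet} and (\ref{EqOrder}), the determinant on $W_h^l$ has a simple zero at $\mu_k$. Hence the kernel is a line, and $L'(\mu_k)$ maps it outside the range of $L(\mu_k)$. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CrRa71}, which gives the first assertion.

A larger subgroup is generated by $\kappa_l$ and $\rho^{n/p}$, where $p$ divides $n$ and is a proper multiple of $h$. If $h=\gcd(k,n)$, then $p$ does not divide $k$. So $L(\mu_k)$ is invertible on the fixed point space of that subgroup, and $\bar a$ is the only nearby zero there.
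\end{proof}

\subsection{Global bifurcation}

Let $I$ be an open interval which contains $\mu_k$ and not $-s_1$, and let $\Omega=(W_h^l\setminus\Psi)\times I$. All the copies of the polygon are regarded as trivial solutions, so we set $T=(\Gamma\bar a\cap W_h^l)\times I$. This is a finite union of lines, since an axis of $\tilde D_h^l$ must be an axis of the polygon. The \emph{branch} $\mathcal{C}$ is the connected component of $(\bar a,\mu_k)$ in the closure, in $\Omega$, of the set of zeros of $f$ outside $T$.

If $g\bar a\in W_h^l$ with $g\in\Gamma$, then $g^{-1}\tilde D_h^lg$ is a dihedral subgroup of $\tilde D_n$ of order $2h$. When $n/h$ is even, its type $l$ is determined by whether its reflections fix some label of the ring, and conjugation by $g$ does not change this. We may therefore choose $g$ so that
\begin{equation}
g^{-1}\tilde D_h^lg=\tilde D_h^l. \label{EqConj}
\end{equation}
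In particular, Proposition \ref{PrDet} gives the determinant on every line of $T$. The branch can meet $T$ only at the values $\mu_j$ with $j\in J_h^l$. The local degree $\eta_j$ at such a point is the sign of the determinant just before $\mu_j$ minus its sign just after.

\begin{proposition}\label{PrDeg}
If $\mathcal{C}$ is compact, then it meets $T$ at two values $\mu_i,\mu_j$ with $\eta_i=-\eta_j$. Let $N$ be the number of elements of $J_h^l$. For $\mu_j>-s_1$,
\[
\eta_j=-2(-1)^{N-j/h},
\]
except that $\eta_1=2$ when $\Delta>0$.
\end{proposition}

\begin{proof}
On a compact branch the local degrees add up to zero. This is the argument of Rabinowitz \cite{Ra71}, in the form given in \cite[Section 3.2]{GaIz11}. Each local degree is $\pm2$, so both signs occur.

By (\ref{EqOrder}), $\ell(\mu_j)>0$ for $j\geq2$, whatever the sign of $\Delta$. Just after $\mu_j$, the negative factors in Proposition \ref{PrDet} are therefore the $N-j/h$ factors of index larger than $j$. The same holds for $j=1$ when $\Delta<0$. When $\Delta>0$, the only negative factor just after $\mu_1$ is $\ell_1$.
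\end{proof}

For positive masses the next bound is Shub's lemma \cite{Sh71}. We need it down to $\mu=0$, so we give a proof.

\begin{lemma}\label{LeComp}
For each $M>0$, the zeros of $f$ with $0\leq\mu\leq M$ form a compact set without collisions.
\end{lemma}

\begin{proof}
Let $R=\max|x_j|$, and rotate so that some $x_j$ equals $R$. There is an interval $(t,t+\lambda)\subset(0,R)$, with $\lambda=R/(n+1)$, which contains no $\operatorname{Re}x_j$. Let $A$ be the set of bodies with $\operatorname{Re}x_j\geq t+\lambda$. Add the equations $m_j\operatorname{Re}f_j=0$ over $A$, or use $\operatorname{Re}f_0=0$ if $A=\{0\}$. The interactions inside $A$ cancel, and we get $\omega\lambda\leq(n+\mu)\lambda^{-\alpha}$. As $\omega\geq s_1$, this bounds $R$.

Suppose that the least mutual distance $\delta$ tends to zero along a sequence of solutions. Put the origin at a body of a closest pair, divide the positions by $\delta$, and pass to a subsequence. The bodies which stay bounded form a set $A$ with at least two elements, and they converge to distinct points $y_j$. Multiplying (\ref{EqF}) by $\delta^\alpha$ we obtain, with the limiting masses,
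\[
\sum_{i\in A\setminus\{j\}}m_i\frac{y_j-y_i}{|y_j-y_i|^{\alpha+1}}=0,\qquad j\in A.
\]
Choose a vertex $y_j$ of the convex hull such that $A\setminus\{j\}$ contains a unit mass. Any vertex will do, unless $A$ consists of the central body and one other, in which case we take $j=0$. The vectors $y_j-y_i$ lie in an open half plane, so the sum cannot vanish.
\end{proof}

When $\mu_k>0$ and $I=(0,\infty)$, we say that $\mathcal{C}$ \emph{reaches} $\mu=0$ if it accumulates at a zero of $f$ with $\mu=0$ and without collisions. We say that it \emph{reaches} $\mu=\infty$ if $\mu$ is unbounded on it. By Lemma \ref{LeComp}, a branch which is not compact does one of these two things.

\subsection{Symmetries}

A branch contains the more symmetric branches which start at its bifurcation points. Each of those must satisfy its own degree condition.

\begin{theorem}\label{ThNonc}
Let $l=0$, and suppose that $n/h=2^r$ or $n/h=3\cdot2^r$. Then $\mathcal{C}$ is not compact.
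\end{theorem}

\begin{proof}
Assume that $\mathcal{C}$ is compact, and let $K$ be the set of modes $j$ such that $\mathcal{C}$ meets $T$ at $\mu_j$. By Proposition \ref{PrDeg}, $K$ has at least two elements. Hence $I\subset(-s_1,\infty)$.

Let $p$ be a multiple of $h$ which divides $n$ and some $j\in K$. Take $(g\bar a,\mu_j)\in\mathcal{C}$, with $g$ as in (\ref{EqConj}). The space $gW_p^0$ is contained in $W_h^0$. The branch from $(g\bar a,\mu_j)$ in this smaller space is a closed subset of $\mathcal{C}$, so it is compact. By Proposition \ref{PrDeg},
\begin{equation}
K\text{ contains two multiples of }p\text{ with opposite local degrees in }W_p^0. \label{EqTwo}
\end{equation}

Let $2^\nu$ be the largest power of two which divides $j/h$ for some $j\in K$. Since $2^\nu\leq n/(2h)$, the hypothesis implies that $2^\nu$ divides $n/h$. We may thus take $p=2^\nu h$. For every multiple $j$ of $p$ in $K$, the quotient $j/p$ is odd. By Proposition \ref{PrDeg} the local degrees of all these modes are equal, except possibly when $p=1$, $\Delta>0$ and $[n/2]$ is odd. Outside this case we contradict (\ref{EqTwo}).

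In the exceptional case $h=1$, so $n=3$ or $n=6$. For $n=3$ there is only one mode. For $n=6$ we must have $K=\{1,3\}$, and (\ref{EqTwo}) fails for $p=3$.
\end{proof}

\begin{theorem}\label{ThZero}
Let $l=0$, $h\geq2$, $n/h\leq4$, $\mu_k>0$ and $I=(0,\infty)$. Then $\mathcal{C}$ reaches $\mu=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThNonc}, it suffices to bound $\mu$ on $\mathcal{C}$. Put $m=n/h\in\{2,3,4\}$ and $x_j=r_je^{it_j}$. In $W_h^0$ we have $x_0=0$. Since $\mathcal{C}$ is connected and has no collisions, $t_n=0$, and $t_{m/2}=\pi/h$ if $m$ is even. If $m\geq3$ there is one free angle $t=t_1$. It stays in $(0,\pi/h)$, because on either boundary ray $x_1$ would collide with its mirror image. The other positions follow by symmetry.

For $m\geq3$, the tangential equation of $x_1$ is
\begin{equation}
\sum_{i=2}^n\frac{r_1r_i\sin(t-t_i)}{|x_1-x_i|^{\alpha+1}}=0. \label{EqTan}
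\end{equation}
Let $t\leq\pi/(2h)$. The term of $x_n$ is positive, and that of $x_{n-1}=\overline{x_1}$ equals $r_1^{1-\alpha}\cos t\,(2\sin t)^{-\alpha}$. The remaining bodies are at angular distance at least $\pi/(2h)$ from $x_1$, so their terms are $O(r_1^{1-\alpha})$. Hence $t$ is bounded away from $0$, uniformly in $\mu$. In the same way it is bounded away from $\pi/h$.

For all three values of $m$, the directions of the bodies are thus uniformly separated. The radial equations become $\omega r_j^{\alpha+1}=\mu+O(1)$, and so $r_j\to1$ as $\mu\to\infty$.

Divide the radial equations by $\mu$ and set $\varepsilon=1/\mu$. At $\varepsilon=0$ they read $r_j-r_j^{-\alpha}=0$. With all $r_j=1$, the term $i$ of (\ref{EqTan}) is $\cos(y/2)(2\sin(y/2))^{-\alpha}$, where $y=t-t_i$ is taken in $(0,2\pi)$. This function of $y$ has a negative derivative. Moreover $dy/dt\in\{0,1,2\}$, and it equals $2$ for the mirror image. So the limiting system has the polygon as its only solution, and its Jacobian there is triangular and invertible. By the implicit function theorem, the polygon is the only solution of this form for large $\mu$. Hence $\mu$ is bounded on $\mathcal{C}$.
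\end{proof}

For $n/h=2$ these solutions are rosettes, which have been studied directly in \cite{LeSa06}.

\section{Spectral analysis}

It remains to prove (\ref{EqOrder}). We write
\[
S=\sin^2\theta,\qquad C=\cos^2\theta,\qquad X_k=\sin^2k\theta,\qquad Y_k=X_k+\lambda,
\]
where $\lambda>0$ is a variable of integration.

\begin{lemma}\label{LeInt}
For every $\alpha>-1$ there is a positive measure $\sigma$ on $(0,\infty)$ such that, for all $k$,
\[
s_k=\int\Big(\frac1{Y_0}-\frac1{Y_k}\Big)d\sigma(\lambda).
\]
In particular, $s_k$ is strictly increasing for $0\leq k\leq n/2$. For $\alpha>1$ the same is true of $u_k$.
\end{lemma}

\begin{proof}
Let $p=\alpha+1$. For $0<t<\pi$ we have the classical formula \cite[5.13.2]{DLMF}
\[
(2\sin t)^{-p}=\frac1{\pi\Gamma(p)}\int_0^\infty|\Gamma(p/2+i\nu)|^2\cosh\big(\nu(\pi-2t)\big)\,d\nu.
\]
Extend $z_j=\cosh(\nu(\pi-2j\theta))$, $0\leq j\leq n$, with period $n$. Then $2\cosh(2\nu\theta)z_j-z_{j+1}-z_{j-1}$ vanishes for $0<j<n$, and it equals $2\sinh(2\nu\theta)\sinh(\pi\nu)$ for $j=0$. Taking the discrete Fourier transform gives
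\[
\sum_{j=0}^{n-1}z_j\cos2kj\theta=\frac{\sinh(2\nu\theta)\sinh(\pi\nu)}{2(X_k+\lambda)},\qquad\lambda=\sinh^2\nu\theta.
\]
Since $s_k=\sum_{j=1}^{n-1}(2\sin j\theta)^{-p}(1-\cos2kj\theta)$, the representation follows. Finally, $4u_k$ is the sum $s_k$ for the exponent $\alpha-2$.
\end{proof}

For $1\leq k\leq n/2$ define
\[
\varphi_k=\int\frac{d\sigma}{Y_kY_{k+1}},\qquad\psi_k=\int\frac{d\sigma}{Y_{k-1}Y_{k+1}},\qquad e_k=\sqrt{SCX_k(1-X_k)}.
\]
Put $\delta_k=X_{k+1}-X_k=\sin\theta\sin(2k+1)\theta$ and $d_k=s_{k+1}-s_k$. We have $X_{k+1}-X_{k-1}=4e_k$, and therefore
\[
d_k=\delta_k\varphi_k,\qquad s_{k+1}-s_{k-1}=4e_k\psi_k,\qquad\gamma_k=be_k\psi_k.
\]

\begin{lemma}\label{LeStep}
For $1\leq k\leq n/2-1$,
\begin{align}
Q_k&\geq(1+bC)X_k\psi_k, \label{EqQ}\\
F_{k+1}-F_k&\geq\delta_k\big[\varphi_k-b(\psi_k-\varphi_k)\big]. \label{EqStep}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{LeInt} gives $s_i-s_j=(X_i-X_j)\int d\sigma/(Y_iY_j)$ whenever $X_i\neq X_j$. Comparing integrands, we find that $s_i\geq X_i\psi_k$ for $i=k-1,k,k+1$, and that $s_k-s_1\geq(X_k-S)\psi_k$. Now $X_{k+1}+X_{k-1}+2(X_k-S)=4CX_k$. So (\ref{EqRec}) gives $v_k\geq CX_k\psi_k$, and (\ref{EqQ}) follows.

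Comparing integrands again, $\varphi_k\leq\psi_k$, and $\chi=\psi_k-\psi_{k+1}$ is nonnegative if $k+1<n/2$. If $k+1=n/2$, then $e_{k+1}=1-X_{k+1}=0$. Below, $\psi_{k+1}$ is always multiplied by one of these two numbers, so in that case we may replace it by $\psi_k$ and take $\chi=0$.

From (\ref{EqRec}) and the identity $e_k+e_{k+1}=C\delta_k$,
\begin{equation}
v_{k+1}-v_k=e_k\psi_k+e_{k+1}\psi_{k+1}=C\delta_k\psi_k-e_{k+1}\chi. \label{EqV}
\end{equation}
Hence $Q_{k+1}-Q_k\leq(1+bC)\delta_k\psi_k\leq\delta_kQ_k/X_k$. This means that $X_{k+1}/Q_{k+1}\geq X_k/Q_k$. Therefore
\begin{align*}
\frac{\gamma_k^2}{Q_k}-\frac{\gamma_{k+1}^2}{Q_{k+1}}&\leq\frac{b^2SCX_k}{Q_k}\big[(1-X_k)\psi_k^2-(1-X_{k+1})\psi_{k+1}^2\big]\\
&\leq\frac{b^2SCX_k\psi_k}{Q_k}\big[\delta_k\psi_k+2(1-X_{k+1})\chi\big]\\
&\leq bS\big[\delta_k\psi_k+2(1-X_{k+1})\chi\big],
\end{align*}
where the last step uses (\ref{EqQ}). By (\ref{EqV}), $u_{k+1}-u_k=\delta_k\varphi_k-C\delta_k\psi_k+e_{k+1}\chi$. Adding the three parts of $F_{k+1}-F_k$, we obtain
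\[
F_{k+1}-F_k\geq\delta_k\big[\varphi_k-b(\psi_k-\varphi_k)\big]+b\big[e_{k+1}-2S(1-X_{k+1})\big]\chi.
\]
The last bracket is zero if $k+1=n/2$. Otherwise it is nonnegative, because $\tan(k+1)\theta\geq2\tan\theta$.
\end{proof}

We shall also use the weights $w_j=(2\sin j\theta)^{-b}$, $1\leq j\leq n-1$. In terms of them,
\[
2s_1=\sum w_j,\qquad c=\frac{\sum w_j\cos^2j\theta}{\sum w_j}.
\]
The derivative of $c$ with respect to $b$ is the covariance, for these weights, of $\cos^2j\theta$ and $-\log\sin j\theta$. It is therefore nonnegative. Evaluating at $b=0$ and at $b=2$, with $\sum1/X_j=(n^2-1)/3$, we get
\begin{equation}
c\geq\frac{n-2}{2(n-1)}\ \text{ for }b\geq0,\qquad c\geq\frac{n-2}{n+1}\ \text{ for }b\geq2. \label{EqC}
\end{equation}
Note also that $v_1=cs_1$, $\gamma_1=bcs_1$ and $Q_1=(1+bc)s_1$.

\subsection{General potential}

\begin{proposition}\label{PrMono}
For $n\geq6$ and $\alpha\geq1$ we have $F_1<F_2<\dots<F_{[n/2]}$.
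\end{proposition}

\begin{proof}
Fix $1\leq k\leq n/2-1$. If $b=0$, then $F_k=s_k$ and Lemma \ref{LeInt} applies. We distinguish two further cases.

\medskip\noindent\emph{Case $0<b\leq3$.} Since $u_{k+1}\geq u_k$, it is enough to show that $\gamma_k^2/Q_k<d_k$.

For $k=1$ this reads $b^2c^2/(1+bc)<4c-1$, and the left side increases with $b$. For $b\leq2$ it suffices that $4c^2+2c>1$, which holds because $c\geq2/5$ by (\ref{EqC}). For $2\leq b\leq3$ it suffices that $3c^2+c>1$, which holds because $c\geq4/7$.

Let $k\geq2$ and $N=n/2-k\geq1$. By (\ref{EqRec}), $d_{i-1}-d_i=4u_i-2s_1$. Moreover $u_i\geq u_k$ for $k\leq i\leq n-k$, and $d_{n-k-1}=-d_k$. Hence
\[
2d_k=\sum_{i=k+1}^{n-k-1}(d_{i-1}-d_i)\geq(2N-1)(d_{k-1}-d_k),
\]
and so
\[
e_k\psi_k=\frac{d_k+d_{k-1}}4\leq\frac N{2N-1}\,d_k.
\]
Using (\ref{EqQ}) and $b^2C/(1+bC)\leq b^2/(1+b)\leq9/4$, we find
\[
\frac{\gamma_k^2}{Q_k}\leq\frac{b^2C}{1+bC}\,S(1-X_k)\psi_k\leq\frac94\cdot\frac{\tan\theta}{\tan k\theta}\cdot\frac N{2N-1}\,d_k.
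\]
If $N\geq3/2$, the two middle factors are at most $1/2$ and $3/4$. If $N=1$, their product is $\tan^2\theta\leq1/3$. In both cases $\gamma_k^2/Q_k\leq\frac{27}{32}d_k$.

\medskip\noindent\emph{Case $b\geq3$.} By (\ref{EqStep}), it is enough to show that $b(\psi_k-\varphi_k)<\varphi_k$. Introduce
\begin{equation}
R=\frac{s_1/X_1}{s_2/X_2}-1=\delta_1\,\frac{\int d\sigma/(Y_0Y_1Y_2)}{\int d\sigma/(Y_0Y_2)}. \label{EqR}
\end{equation}
We first prove that
\begin{equation}
bR<\sin3\theta. \label{EqbR}
\end{equation}
Put $y_j=\sin\theta/\sin j\theta$. Since $R=C/c-1$,
\[
R=\frac{\sum_{j=1}^{n-1}(X_j-S)y_j^b}{\sum_{j=1}^{n-1}(1-X_j)y_j^b}.
\]
The terms $j=1$ and $j=n-1$ contribute $2C$ to the denominator and nothing to the numerator. For the other terms $y_j\leq1/(2\cos\theta)\leq1/\sqrt3$, so $by_j^b\leq b\,3^{1-b/2}y_j^2\leq\sqrt3\,y_j^2$. Consequently
\[
bR\leq\frac{\sqrt3\,S}{2C}\sum_{j=1}^{n-1}\Big(1-\frac S{X_j}\Big)=\frac{\sqrt3\,S(n-1)}{2C}\Big(1-\frac{(n+1)S}3\Big).
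\]
For $n\geq6$, the last factor is at most $1-7S/3\leq C(1-4S/3)$. Also $\sin3\theta=3(1-4S/3)\sin\theta$ and $(n-1)\sin\theta<\pi$. Thus $bR\leq\frac{\sqrt3\,\pi}6\sin3\theta$, which proves (\ref{EqbR}).

Let $k\geq2$. Then $Y_{k-1}\geq Y_1$, so
\[
\psi_k-\varphi_k=\delta_{k-1}\int\frac{d\sigma}{Y_{k-1}Y_kY_{k+1}}\leq\delta_{k-1}\int\frac1{Y_1}\cdot\frac{Y_0Y_2}{Y_kY_{k+1}}\cdot\frac{d\sigma}{Y_0Y_2}.
\]
As functions of $\lambda$, the factor $1/Y_1$ decreases and the factor $Y_0Y_2/(Y_kY_{k+1})$ increases. Chebyshev's integral inequality for the finite measure $d\sigma/(Y_0Y_2)$, together with (\ref{EqR}), gives
\[
\psi_k-\varphi_k\leq\frac{\delta_{k-1}}{\delta_1}R\,\varphi_k\leq\frac R{\sin3\theta}\,\varphi_k.
\]
The required inequality now follows from (\ref{EqbR}).

For $k=1$, (\ref{EqR}) gives $\psi_1-\varphi_1=R\psi_1/(3-4S)\leq R\psi_1/2$. By (\ref{EqbR}), $(b+1)R<4/3$. Hence $(b+1)(\psi_1-\varphi_1)<\psi_1$, which is again the required inequality.
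\end{proof}

The value $\mu_1$ involves the motion of the central body and has to be located separately.

\begin{proposition}\label{PrOne}
Let $n\geq4$. If $\Delta<0$, then $\mu_1<\mu_2$. If $\Delta>0$, then $\mu_1>\mu_k$ for $2\leq k\leq n/2$.
\end{proposition}

\begin{proof}
Suppose that $\Delta<0$. Then $|\Delta|<2s_1(1+bc)$, so
\[
(\alpha+1)\mu_1<-\frac{1+2bc}{1+bc}\Big(s_1+\frac{nb}2\Big).
\]
For $n\geq6$ we use that the right side is at most
\[
-\frac{1+2bc}{1+bc}\,s_1=F_1-(\alpha+1)s_1,
\]
which is smaller than $(\alpha+1)\mu_2$ by Proposition \ref{PrMono}. For $n=4,5$ all $w_j\leq1$, so $2s_1\leq n$. The right side is then at most $-(1+b)s_1=s_1-(\alpha+1)s_1$, and we conclude from $F_2\geq s_2\geq s_1$.

Suppose now that $\Delta>0$. We have
\[
\gamma_k=\frac b{2^\alpha}\sum_{j=1}^{n-1}\frac{(\sin kj\theta\cos j\theta)(\cos kj\theta\sin j\theta)}{\sin^{\alpha+1}j\theta}.
\]
The Cauchy--Schwarz inequality gives $\gamma_k^2\leq b^2v_k(s_1-u_k)$. As $Q_k\geq bv_k$, it follows that $F_k\leq s_k+bs_1$, that is,
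\begin{equation}
(\alpha+1)\mu_k\leq s_k-2s_1. \label{EqUp}
\end{equation}
From $w_j\geq1-b\log(2\sin j\theta)$ and $\prod2\sin j\theta=n$, we also get
\begin{equation}
2s_1\geq n-1-b\log n. \label{EqLow}
\end{equation}

Let $4\leq n\leq8$. By Lemma \ref{LeInt}, $s_k\leq s_1/S$, and for these five values $1/S\leq n-1$. So $(\alpha+1)\mu_k\leq(n-3)s_1$. On the other hand, (\ref{EqLow}) gives $\Delta\leq1+b\log n$. By (\ref{EqC}) and (\ref{EqLow}),
\[
(1+2bc)(2s_1+nb)\geq n-1+b(2n-2-\log n)>(n-3)(1+b\log n),
\]
because $(n-2)\log n<2n-2$ for $n\leq8$. Hence $(\alpha+1)\mu_1>(n-3)s_1$.

Let $n\geq9$. The condition $\Delta>0$ says that $n>\sum w_j(1+b\cos^2j\theta)$, and this sum is at least $2(1+bC)w_1$. If $b\geq2$, it would be at least $3/(2S)-1>3n^2/(2\pi^2)-1>n$. Thus $b<2$. The inequality $\log t\leq(t^2-1)/2$ then gives
\[
s_2=2\sum w_j\cos^2j\theta\geq\sum\cos^2j\theta\,\big(2-b(4X_j-1)\big)=n-2-b>n-4.
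\]
Since $2bcs_1=bs_2/2$, we deduce from (\ref{EqLow}) that
\[
s_1(1+2bc)\geq\frac{n-1}2,\qquad2s_1+nb\geq n-1,\qquad\Delta\leq1+b\Big(\log n-\frac{n-4}2\Big).
\]
As $\sin\theta\geq3/n$, we have $w_1\leq(n/6)^b$. Therefore
\[
\Delta w_1\leq\exp\Big[b\Big(\log\frac{n^2}6-\frac{n-4}2\Big)\Big]<2,
\]
because the inner parenthesis decreases with $n$ and is below $0.11$ at $n=9$. Finally,
\[
s_k\leq\frac{w_1}2\sum_{j=1}^{n-1}\frac{\sin^2kj\theta}{\sin^2j\theta}=\frac{w_1}2\,k(n-k)\leq\frac{w_1n^2}8.
\]
So $\Delta s_k<n^2/4<(n-1)^2/2\leq(\alpha+1)\Delta\mu_1$, and (\ref{EqUp}) gives $\mu_k<\mu_1$.
\end{proof}

For $n=4,5$ the only mode with $2\leq k\leq n/2$ is $k=2$. Propositions \ref{PrMono} and \ref{PrOne} therefore prove the following.

\begin{theorem}\label{ThOrder}
The inequalities (\ref{EqOrder}) hold for all $n\geq4$ and all $\alpha\geq1$. In particular, different modes never have the same critical value.
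\end{theorem}

Together with Theorems \ref{ThLocal}, \ref{ThNonc} and \ref{ThZero}, Proposition \ref{PrDeg} and Lemma \ref{LeComp}, this yields the main result.

\begin{theorem}\label{ThMain}
Let $n\geq3$ and $\alpha\geq1$. Let $\mu_k$, $1\leq k\leq n/2$, be any critical value at which the polygon rotates, and put $h=\gcd(k,n)$.
\begin{description}
\item[(a)] A global branch of relative equilibria with maximal symmetry $\tilde D_h$ bifurcates from $\mu_k$. If $n/h$ is even and larger than two, there is a second one, with maximal symmetry $\tilde D_h^1$. Each starts as an analytic curve. Each is either not compact, or meets a copy of the polygon at some $\mu_j$, with $j\neq k$ a multiple of $h$.
\item[(b)] If $n/h=2^r$ or $n/h=3\cdot2^r$, the branch with symmetry $\tilde D_h$ is not compact.
\item[(c)] Let $\mu_k>0$, and take the branches in $\mu>0$. They have no collisions and remain bounded while $\mu$ is bounded. A branch which is not compact reaches $\mu=0$ or $\mu=\infty$. If $h\geq2$ and $n/h\leq4$, the branch with symmetry $\tilde D_h$ reaches $\mu=0$.
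\end{description}
\end{theorem}

\begin{remark}
The condition that the polygon rotates, $\mu_k\neq-s_1$, can fail only for $k=1$ and a negative central mass. The degree argument for (b) does not extend to the other values of $n/h$. For instance, when $n/h=5$ and $h\geq2$, the modes $h$ and $2h$ have the same symmetry and opposite local degrees. We do not know whether a compact branch joins them.
\end{remark}

\subsection{$(n+1)$-vortex potential}

For $\alpha=1$ we have $\Delta=1$, and the critical values are those of \cite{MeSc88} and \cite{GaIz11}:
\[
\mu_1=\frac{(n-1)^2}4,\qquad\mu_k=\frac{k(n-k)}4-\frac{n-1}2\quad(k\geq2).
\]
Here the order is immediate. Theorem \ref{ThMain} adds the global branches with symmetry $\tilde D_h^1$ and the statements (b) and (c). It also covers $n=7$, $k=3$, where $\mu_3=0$ and the general theorem of \cite{GaIz11} does not apply.

\subsection{$(n+1)$-body potential}

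For $\alpha=2$ the signs of the critical values are known. For $2\leq k\leq n/2$ one has $\mu_k>0$, except that $\mu_2<0$ for $4\leq n\leq9$; this is \cite[Lemma 3.4]{Mo95}, in the form used in \cite[Section 3]{ZhXi26}. The value $\mu_1$ is positive exactly when $3\leq n\leq6$, see \cite[Section 3]{ZhXi26}. Theorems \ref{ThOrder} and \ref{ThMain} now give the following result, in which no numerical evidence is assumed.

\begin{theorem}
In the Newtonian problem, the positive central masses at which the polygon is degenerate, modulo rotations, are
\[
\begin{array}{ll}
\mu_1&\text{for }n=3,4,5,\\
\mu_3<\mu_1&\text{for }n=6,\\
\mu_3<\dots<\mu_{[n/2]}&\text{for }n=7,8,9,\\
\mu_2<\mu_3<\dots<\mu_{[n/2]}&\text{for }n\geq10.
\end{array}
\]
From each of them there is a global bifurcation of relative equilibria with maximal symmetry $\tilde D_h$, and another with maximal symmetry $\tilde D_h^1$ when $n/h$ is even and larger than two. If $n=2^r$ or $n=3\cdot2^r$, every one of the branches with symmetry $\tilde D_h$ reaches $\mu=0$ or $\mu=\infty$.
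\end{theorem}

\end{document}
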